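\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\Aho}{Aho}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\RR}{\mathscr{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Observation}

\title{Best Match Graphs via Neighborhood Inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The best match graph of a gene tree records, for every gene, its closest
  relatives in each of the other species. Gei{\ss} et al.\ characterized these
  graphs and proved that each of them has a unique least resolved tree, which
  is the Aho tree of its informative triples. We give a short proof of this
  theorem, for any number of species, from a formula for the clusters of that
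  tree: given a gene $a$ and a species $s$, the genes whose best matches in
  $s$ are among those of $a$ form a cluster of every explaining tree. The same
  formula yields the neighborhood axioms for two species, and a recognition
  algorithm that runs in quadratic time.
\end{abstract}

\section{Introduction}

Many methods for detecting orthologous genes begin by looking up, for each
gene, the most similar genes in every other genome. Similarity serves here as
an estimate of relatedness in the gene tree. Gei{\ss} et al.\ \cite{Geiss}
formalized the relation that is being estimated. Their setting is a rooted
tree $T$ whose leaf set $L$ is a family of genes, together with a surjective
map $\sigma:L\to S$ that colors each gene by its species. We write $\lca$ for
the last common ancestor, and $v\prec u$ if $v$ is a proper descendant of $u$.

\begin{definition}\label{def:bmg}
  A leaf $y$ is a \emph{best match} of a leaf $x$ if $\sigma(y)\ne\sigma(x)$
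  and no leaf $y'$ of color $\sigma(y)$ satisfies $\lca(x,y')\prec\lca(x,y)$.
  The colored digraph $G(T,\sigma)$ on $L$ has an arc $xy$ whenever $y$ is a
  best match of $x$. If $(G,\sigma)=G(T,\sigma)$, then $T$ \emph{explains}
  $(G,\sigma)$, and $(G,\sigma)$ is a \emph{colored best match graph} (cBMG).
\end{definition}

The main theorem of \cite{Geiss} says that a cBMG has a unique least resolved
explaining tree, that every explaining tree displays it, and that cBMGs are
recognized by building this tree from rooted triples
\cite[Thms.~8 and~9]{Geiss}. (We use the numbering of the journal version.)
The original statement of Thm.~9 lacked a condition, which was supplied in the
corrigendum \cite{Corr}. We always mean the corrected statement.

The argument in \cite{Geiss} passes from two colors to three and then to
arbitrarily many, using thinness classes and minimal counterexamples. The
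simplest proof known to us is the one in \cite{Corr}. It takes a
characterization of redundant edges from \cite{Incorrect}, shows that subtrees
explain induced subgraphs and that subtrees of least resolved trees are least
resolved, and then determines the components of the Aho graphs by induction on
the number of leaves. Uniqueness comes last, as a consequence of the
uniqueness of the Aho tree. Other work provides a characterization by
informative and forbidden triples \cite{Modification}, a recursive construction
of the tree for two colors \cite{TwoLRT}, and an extension to quasi-best match
graphs \cite{Quasi}.

In this contribution we write down the clusters of the least resolved tree
directly. They are defined by a single inclusion between out-neighborhoods, and
a few lines show that they occur in every explaining tree
(Lemma~\ref{lem:basin}). This replaces the analysis of redundant edges, the
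passage to subtrees, and the induction. For two colors, an explicit but
different description of the clusters, by extended reachable sets, already
appears in \cite{Geiss}. The strategy of shortening a proof by reading a
hierarchy off neighborhoods was used by Hellmuth and Seemann \cite{Fitch} for
Fitch's xenology relation.

Section~\ref{sec:n} contains the whole proof of the main theorem
(Thms.~\ref{thm:lrt} and~\ref{thm:main}). It uses no earlier result on best
matches and does not assume that $G$ is connected. We then derive the two
other principal results of \cite{Geiss}: the neighborhood axioms for two colors
in Section~\ref{sec:two}, and efficient recognition in Section~\ref{sec:alg},
where the cubic time bound of \cite{Geiss} becomes quadratic.

\section{Preliminaries}

\subsection{Notation}

Throughout, $L$ is finite, $|S|\ge 2$, and $L[s]=\sigma^{-1}(s)$. Trees are
rooted, and every inner vertex has at least two children. (A root with a single
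child can be deleted without affecting best matches.) The \emph{cluster} of a
vertex $v$ is the set $L(T(v))$ of leaves below or equal to $v$. Two sets are
\emph{nested} if one contains the other. A \emph{hierarchy} on $L$ is a family
of non-empty subsets of $L$, any two of them nested or disjoint, that includes
$L$ and all singletons. Taking clusters is a bijection between trees with leaf
set $L$ and hierarchies on $L$ \cite[Thm.~3.5.2]{Semple}, so we may speak of the
children of a cluster.

An edge $uv$ with $v\prec u$ is \emph{inner} if $v$ is not a leaf. Contracting
it deletes the cluster $L(T(v))$ and keeps all others. A tree \emph{displays}
every tree obtained from it by such contractions. If $T$ explains $(G,\sigma)$,
then an inner edge is \emph{redundant} if the tree still explains $(G,\sigma)$
after its contraction, and $T$ is \emph{least resolved} if no tree obtained by
contracting one or more inner edges explains $(G,\sigma)$.

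For a colored digraph $(G,\sigma)$ on $L$, the out- and in-neighborhoods of $x$
are $N(x)$ and $N^-(x)$, and $N(X)=\bigcup_{x\in X}N(x)$. We let each vertex
count as its own best match by setting
\[
  N_s(x)=N(x)\cap L[s]\quad\text{for } s\ne\sigma(x),
  \qquad N_{\sigma(x)}(x)=\{x\}.
\]
The coloring is \emph{proper} if the ends of every arc have different colors.
We call $(G,\sigma)$ \emph{admissible} if it is properly colored and all sets
$N_s(x)$ are non-empty.

\subsection{Best Matches and Clusters}

The clusters of $T$ that contain a leaf $x$ form a chain. Let $M_T(x,s)$ be the
smallest of them that meets $L[s]$. For $s\ne\sigma(x)$, the best matches of $x$
with color $s$ are the leaves of color $s$ in this cluster, while
$M_T(x,\sigma(x))=\{x\}$. Definition~\ref{def:bmg} therefore takes the
following form.

\begin{fact}\label{obs}
  Every cBMG is admissible. A tree $T$ explains an admissible digraph
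  $(G,\sigma)$ if and only if
  \begin{equation}\label{eq:M}
    N_s(x)=M_T(x,s)\cap L[s]\qquad\text{for all } x\in L,\ s\in S.
  \end{equation}
\end{fact}

\section{$n$-Colored Best Match Graphs}\label{sec:n}

\subsection{Basins}

\begin{definition}
  Let $(G,\sigma)$ be admissible. The \emph{basin} of a vertex $a$ and a color
  $s\ne\sigma(a)$ is
  \[
    B(a,s)=\{x\in L\mid N_s(x)\subseteq N_s(a)\}.
  \]
  The family $\HH(G,\sigma)$ consists of all basins, all singletons, and $L$.
\end{definition}

Since $N_s(y)=\{y\}$ for $y\in L[s]$, we have
\begin{equation}\label{eq:B}
  a\in B(a,s)\qquad\text{and}\qquad B(a,s)\cap L[s]=N_s(a).
\end{equation}
Although basins are defined by the graph alone, every explaining tree has them
as clusters.

\begin{lemma}\label{lem:basin}
  If $T$ explains $(G,\sigma)$, then $B(a,s)$ is the largest cluster $C$ of $T$
  with $C\cap L[s]=N_s(a)$.
\end{lemma}
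\begin{proof}
  By \eqref{eq:M}, $M_T(a,s)$ is such a cluster. All of them contain
  $N_s(a)\ne\emptyset$, so they form a chain. Let $C$ be the largest. If
  $x\in C$, then $M_T(x,s)\subseteq C$, and hence $N_s(x)\subseteq N_s(a)$. If
  $x\notin C$, then $M_T(x,s)$ is disjoint from $C$ or properly contains $C$.
  Either way it has a leaf of color $s$ outside $C$: in the first case because
  it meets $L[s]$, and in the second by the maximality of $C$. Hence
  $N_s(x)\not\subseteq N_s(a)$.
\end{proof}

\subsection{Least Resolved Trees}

Call a set $X\subseteq L$ \emph{closed} if $N_s(x)\subseteq X$ for all $x\in X$
and all $s\in\sigma(X)$. The singletons and $L$ are always closed.

\begin{lemma}\label{lem:explain}
  A tree $T$ explains an admissible digraph $(G,\sigma)$ if and only if every
  basin is a cluster of $T$ and every cluster of $T$ is closed.
\end{lemma}
\begin{proof}
  Let $T$ explain $(G,\sigma)$. The basins are clusters by
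  Lemma~\ref{lem:basin}. If a cluster $C$ contains $x$ and meets $L[s]$, then
  $N_s(x)\subseteq M_T(x,s)\subseteq C$, so $C$ is closed. Conversely, the two
  conditions and \eqref{eq:B} give, for $s\ne\sigma(x)$,
  \[
    N_s(x)\ \subseteq\ M_T(x,s)\cap L[s]\ \subseteq\ B(x,s)\cap L[s]\ =\ N_s(x).
  \]
  The first inclusion holds because $M_T(x,s)$ is closed, and the second because
  $B(x,s)$ is a cluster that contains $x$ and meets $L[s]$. This
  proves \eqref{eq:M}.
\end{proof}

\begin{theorem}\label{thm:lrt}
  A colored digraph $(G,\sigma)$ is a cBMG if and only if it is admissible and
  $\HH(G,\sigma)$ is a hierarchy of closed sets. In this case the tree $T^*$
  with cluster set $\HH(G,\sigma)$ is the unique least resolved tree explaining
  $(G,\sigma)$. In any explaining tree $T$, an inner edge $uv$ is redundant if
  and only if $L(T(v))$ is not a basin, and contracting all redundant edges
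  yields $T^*$. In particular, $T$ displays $T^*$.
\end{theorem}
\begin{proof}
  We apply Lemma~\ref{lem:explain} three times. If $T$ explains $(G,\sigma)$,
  then $\HH(G,\sigma)$ consists of clusters of $T$, so it is a hierarchy of
  closed sets. If $\HH(G,\sigma)$ is a hierarchy of closed sets, then $T^*$
  explains $(G,\sigma)$. Finally, contraction only deletes clusters, so a
  contraction of an explaining tree explains $(G,\sigma)$ exactly if no basin
  is deleted. This identifies the redundant edges. It also shows that every
  explaining tree contracts to $T^*$, and that $T^*$ cannot be contracted
  further.
\end{proof}

For example, let $T=(((a_1,b_1),c),(a_2,b_2))$, with letters indicating colors.
The basins of $G(T,\sigma)$ are $\{a_1,b_1,c\}$, $\{a_2,b_2\}$, and $L$. Thus
$T^*=((a_1,b_1,c),(a_2,b_2))$.

We will not need the description of redundant edges used in
\cite{Geiss,Incorrect}, but it is easily recovered. For an inner edge $uv$ with
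clusters $W\subsetneq U$, it says that $uv$ is not redundant exactly if
$W=M_T(a,s)$ for some $a\in L$ and some $s\in\sigma(U\setminus W)$. This
condition implies $W=B(a,s)$ by Lemma~\ref{lem:basin}. Conversely, if
$W=B(a,s)$, then $s\in\sigma(U\setminus W)$ by the same lemma. Moreover, either
$W=M_T(a,s)$, or $W\cap L[s]$ lies in a single child of $W$, and then
$W=M_T(x,s)$ for any $x$ in another child.

\subsection{Informative Triples}

For distinct leaves $x,y,z$, a tree $T$ \emph{displays the triple} $xy|z$ if some
cluster contains $x$ and $y$ but not $z$. Let $r(T)$ be the set of these triples.
A set $Q$ of triples on $L$ is \emph{consistent} if $Q\subseteq r(T)$ for some
$T$. For $U\subseteq L$, the \emph{Aho graph} $[Q,U]$ has vertex set $U$ and an
edge $xy$ whenever $xy|z\in Q$ with $x,y,z\in U$. The algorithm \texttt{BUILD}
starts from $L$ and recursively splits each set $U$ with $|U|>1$ into the
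connected components of $[Q,U]$. It fails if there is only one component. It
succeeds exactly if $Q$ is consistent \cite{Aho}, and the sets it encounters are
then the clusters of the \emph{Aho tree} $\Aho(Q)$.

\begin{definition}[\cite{Geiss,Corr}]
  A triple $xy|z$ is \emph{informative} for $(G,\sigma)$ if
  $\sigma(x)\ne\sigma(y)=\sigma(z)$, $y\in N(x)$, and $z\notin N(x)$. We write
  $\RR(G,\sigma)$ for the set of all such triples.
\end{definition}

If $xy|z$ is informative for a cBMG, then by \eqref{eq:B} the basin
$B(x,\sigma(y))$ contains $x$ and $y$ but not $z$. Therefore
\begin{equation}\label{eq:R}
  \RR(G,\sigma)\subseteq r(T^*).
\end{equation}
As in \cite{Corr}, we identify the Aho tree by computing the components of the
Aho graphs. The first half of the following proof is the standard argument also
used there. In the second half, basins make the induction unnecessary.

\begin{lemma}\label{lem:aho}
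  If $(G,\sigma)$ is a cBMG and $\RR(G,\sigma)\subseteq Q\subseteq r(T^*)$, then
  $\Aho(Q)=T^*$.
\end{lemma}
\begin{proof}
  It suffices to show that, for each cluster $U$ of $T^*$ with $|U|>1$, the
  components of $[Q,U]$ are the children of $U$. Let $xy|z\in Q$ with
  $x,y,z\in U$. Some cluster contains $x$ and $y$ but not $z$, and it must be a
  proper subset of $U$. Hence no edge of $[Q,U]$ joins different children
  of $U$.

  Now let $W$ be a child of $U$ with $|W|>1$. Then $W$ is a basin $B(a,s)$, and
  by Lemma~\ref{lem:basin} the larger cluster $U$ contains a leaf
  $z\in L[s]\setminus N_s(a)$. For every $x\in W\setminus L[s]$ we have
  $\emptyset\ne N_s(x)\subseteq N_s(a)$, so $xy|z$ is informative for all
  $y\in N_s(x)$. In $[Q,U]$, therefore, $a$ is adjacent to all vertices of
  $N_s(a)=W\cap L[s]$, and every vertex of $W\setminus L[s]$ is adjacent to at
  least one of them. Thus $W$ is connected.
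\end{proof}

For distinct colors $s,t$, let $(G_{st},\sigma_{st})$ be the subgraph induced by
$L_{st}=L[s]\cup L[t]$. If all these subgraphs are cBMGs, we denote their least
resolved trees by $T^*_{st}$ and put $R=\bigcup_{s\ne t}r(T^*_{st})$. The next
theorem contains both the corrected Thm.~9 of \cite{Geiss}, as condition (c), and
its strengthening in \cite{Corr}, as condition (b).

\begin{theorem}\label{thm:main}
  For a colored digraph $(G,\sigma)$ with $\RR=\RR(G,\sigma)$, the following are
  equivalent.
  \begin{itemize}
  \item[(a)] $(G,\sigma)$ is a cBMG.
  \item[(b)] $\RR$ is consistent and $G(\Aho(\RR),\sigma)=(G,\sigma)$.
  \item[(c)] Every $(G_{st},\sigma_{st})$ is a cBMG, $R$ is consistent, and
    $G(\Aho(R),\sigma)=(G,\sigma)$.
  \end{itemize}
  In this case $\Aho(\RR)=\Aho(R)=T^*$ is the unique least resolved tree
  explaining $(G,\sigma)$.
\end{theorem}
\begin{proof}
  Each of (b) and (c) exhibits an explaining tree and thus implies (a).
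  Assume (a). Then \eqref{eq:R} and Lemma~\ref{lem:aho} give $\Aho(\RR)=T^*$,
  and (b) follows from Thm.~\ref{thm:lrt}.

  The non-empty intersections of the clusters of $T^*$ with $L_{st}$ form a
  hierarchy. Its tree $T'$ satisfies $M_{T'}(x,q)=M_{T^*}(x,q)\cap L_{st}$ for
  $x\in L_{st}$ and $q\in\{s,t\}$, so it explains $(G_{st},\sigma_{st})$ by
  \eqref{eq:M}. Applying \eqref{eq:R} and Thm.~\ref{thm:lrt} to this cBMG, we
  obtain
  \[
    \RR(G_{st},\sigma_{st})\subseteq r(T^*_{st})\subseteq r(T')\subseteq r(T^*).
  \]
  Each informative triple uses just two colors, so taking the union over all
  pairs $s,t$ gives $\RR\subseteq R\subseteq r(T^*)$. Lemma~\ref{lem:aho} yields
  $\Aho(R)=T^*$, and (c) follows.
\end{proof}

\section{Two-Colored Best Match Graphs}\label{sec:two}

In this section $(G,\sigma)$ is properly colored and $|S|=2$. We consider the
following conditions, for all $x,y\in L$.
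\begin{itemize}
\item[(N1)] If $N(x)\cap N(N(y))\ne\emptyset$, then $x\in N(y)$ or $y\in N(x)$.
\item[(N2)] $N(N(N(x)))\subseteq N(x)$.
\item[(N3)] If $N(x)\cap N(y)\ne\emptyset$, $x\notin N(N(y))$, and
  $y\notin N(N(x))$, then $N(x)$ and $N(y)$ are nested and $N^-(x)=N^-(y)$.
\item[(N4)] $N(x)\ne\emptyset$.
\end{itemize}
These are the axioms of \cite{Geiss,Corr}, with (N1) in contrapositive form. They
are stated there for classes of vertices with equal in- and out-neighborhoods,
which amounts to the same thing.

Condition (N4) says that $(G,\sigma)$ is admissible. Each vertex $a$ then has a
single basin,
\[
  B(a)=N(a)\cup\{x\in L[\sigma(a)]\mid N(x)\subseteq N(a)\}.
\]
It contains both colors, so it is closed exactly if no arc leaves it. For
vertices $a,b$ of the same color, $B(a)\subseteq B(b)$ is equivalent to
$N(a)\subseteq N(b)$.

\begin{lemma}\label{lem:arc}
  If \textup{(N1)}, \textup{(N2)}, and \textup{(N4)} hold, then all basins are
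  closed, and $B(a)$ and $B(b)$ are nested for every arc $ab$.
\end{lemma}
\begin{proof}
  Let $xy$ be an arc with $x\in B(a)$. If $\sigma(x)=\sigma(a)$, then
  $y\in N(a)$. Otherwise $x\in N(a)$, and (N2) gives $N(y)\subseteq N(a)$. In
  both cases $y\in B(a)$, so $B(a)$ is closed. Next we claim:
  \begin{equation}\label{eq:star}
    \text{if $ab$ is an arc and $x\in B(b)\setminus B(a)$, then
      $B(x)\subseteq B(b)$ and $xa$ is an arc.}
  \end{equation}
  Indeed, $N(b)\subseteq B(a)$ by closedness, so $x\notin N(b)$. Hence
  $\sigma(x)=\sigma(b)$ and $\emptyset\ne N(x)\subseteq N(b)\subseteq N(N(a))$.
  Since $x\notin N(a)$, (N1) gives $a\in N(x)$, and the claim follows.

  Now let $ab$ be an arc with $B(b)\not\subseteq B(a)$, and choose
  $x\in B(b)\setminus B(a)$. If there were a vertex $x'\in B(a)\setminus B(x)$,
  then \eqref{eq:star}, applied to the arc $xa$, would give an arc $x'x$ leaving
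  $B(a)$. Therefore $B(a)\subseteq B(x)\subseteq B(b)$.
\end{proof}

The lemma leads to \cite[Thm.~4]{Geiss}, as corrected in \cite{Corr}. The
derivation of $N^-(x)=N^-(y)$ from (N1) in the proof is taken from \cite{Quasi}.

\begin{theorem}\label{thm:two}
  A properly two-colored digraph is a cBMG if and only if it satisfies
  \textup{(N1)--(N4)}.
\end{theorem}
\begin{proof}
  A cBMG satisfies (N4), and by Thm.~\ref{thm:lrt} its basins are closed and
  pairwise nested or disjoint. Closedness gives
  $N(N(N(x)))\subseteq B(x)\setminus L[\sigma(x)]=N(x)$, which is (N2). If $N(x)$
  meets $N(N(y))$, then $\sigma(x)\ne\sigma(y)$ and $B(x)$ meets $B(y)$. Thus
  $x\in B(y)$ or $y\in B(x)$, which is (N1) because the colors differ. Under the
  hypothesis of (N3), $\sigma(x)=\sigma(y)$ and $B(x)$ meets $B(y)$, so $N(x)$ and
  $N(y)$ are nested. Moreover, if $z\in N^-(x)$, then $N(y)$ meets $N(N(z))$, and
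  $z\notin N(y)$ because $x\notin N(N(y))$. Hence $z\in N^-(y)$ by (N1). By
  symmetry, $N^-(x)=N^-(y)$.

  Conversely, assume (N1)--(N4). By Thm.~\ref{thm:lrt} and Lemma~\ref{lem:arc},
  it remains to show that intersecting basins $B(a)$ and $B(b)$ are nested. No
  arc leaves their intersection, so by (N4) it contains an arc $zw$ with
  $\sigma(z)\ne\sigma(a)$. Then $z\in N(a)$. If $\sigma(a)\ne\sigma(b)$, then
  $w\in N(b)\cap N(N(a))$, so $a$ and $b$ are joined by an arc by (N1), and
  Lemma~\ref{lem:arc} applies. If $\sigma(a)=\sigma(b)$, then
  $z\in N(a)\cap N(b)$. In this case $N(a)$ and $N(b)$ are nested, by (N2) if
  $a\in N(N(b))$ or $b\in N(N(a))$, and by (N3) otherwise. Hence so are $B(a)$
  and $B(b)$.
\end{proof}

\section{Algorithmic Considerations}\label{sec:alg}

Theorem~\ref{thm:lrt} allows us to construct $T^*$ without listing any triples.
We compute a tree that equals $T^*$ if the input is a cBMG, and then test whether
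it explains the input. In a cBMG, the sets $N_s(x)$ for a fixed color $s$ are
intersections of clusters with $L[s]$, by \eqref{eq:M}. They are therefore
pairwise nested or disjoint, and fewer than $2|L[s]|$ of them are distinct.

\paragraph{Neighborhoods.}
Using the adjacency matrix, reject the input if it is not admissible. For all $x$
and $s$, record $|N_s(x)|$ and one element $p_s(x)\in N_s(x)$. For each color
$s$, radix sort the characteristic vectors of the sets $N_s(a)$ with
$a\notin L[s]$, in time $O(|L|\,|L[s]|)$, and keep one pair $(a,s)$ for each
distinct set. Reject if $2|L|$ or more pairs remain in total.

\paragraph{Basins.}
For each remaining pair $(a,s)$, compute in time $O(|L|)$ the set
\[
  \{x\in L\mid p_s(x)\in N_s(a)\text{ and }|N_s(x)|\le|N_s(a)|\}.
\]
In a cBMG this is $B(a,s)$, because $N_s(x)$ and $N_s(a)$ are nested or disjoint,
and every basin arises in this way. Add $L$ and the singletons, and remove
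duplicates by another radix sort. The resulting family has $O(|L|)$ members, all
non-empty.

\paragraph{The tree.}
We use the standard test for a hierarchy, cf.\ \cite{Gusfield}. Process the sets
by decreasing size, letting every element of $L$ point to the last processed set
that contains it. For each set $X\ne L$, reject unless all its elements point to
the same set, and make that set the parent of $X$. A hierarchy passes the test,
since each earlier set that meets $X$ contains $X$. Conversely, if the test is
passed, then each set lies in its parent and siblings are disjoint, so we have a
hierarchy together with its tree $T$. The effort is $O(|L|)$ per set.

\paragraph{Verification.}
For each leaf $x$, walk up to the root of $T$ and scan, at each step, the leaves
that the cluster gains. The best matches of $x$ are the scanned leaves whose color
was absent from the preceding cluster. This takes time $O(|L|)$ for each $x$.
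Accept if and only if $G(T,\sigma)=(G,\sigma)$.

\medskip
An accepted input is explained by $T$, and a cBMG is accepted with $T=T^*$. Each
of the four stages takes $O(|L|^2)$ time and space, which proves

\begin{theorem}
  In $O(|L|^2)$ time and space one can decide whether a colored digraph on $L$ is
  a cBMG and, if it is, construct its least resolved tree.
\end{theorem}

\section{Concluding Remarks}

In an explaining tree, the clusters that meet $L[s]$ exactly in $N_s(a)$ form a
chain. The definition of a best match draws attention to $M_T(a,s)$, the smallest
member containing $a$, and this cluster depends on the tree. The largest member
depends only on the graph. All the results above come from working with the
largest member.

The proof of Lemma~\ref{lem:basin} relies on two facts: every gene has a best
match in every other species, and intersecting clusters are nested. The first can
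fail for quasi-best match graphs \cite{Quasi}, and the second for the phylogenetic
networks whose best match graphs were recently characterized in \cite{Networks}.
We leave open whether basins have a useful analogue in these settings.

\end{document}
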